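\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\fit}[1]{\rightsquigarrow_{#1}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\GSat}{\mathrm{GSat}}
\newcommand{\sub}[1]{T{\downarrow}#1}
\newcommand{\head}[2]{\medskip\noindent{\bf #1~\ref{#2}.}\ }

\title{Regular Grammar Logics:\\ A Complexity Trichotomy and Optimal Decision Procedures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A grammar logic is a multi-modal logic whose axioms are read off the productions of a grammar. If the grammar is context-free and generates regular languages, satisfiability is known to be in EXPTIME, even with converse. The exact complexity was known only for particular logics and families. We determine it for all of them. Every regular grammar logic, with converse, without converse, or restricted to any subset of its modalities, has an NP-complete, PSPACE-complete or EXPTIME-complete satisfiability problem. The same trichotomy holds for satisfiability under global assumptions. The complexity depends on how the grammar stretches the edges of periodic trees, and it can be computed from finite automata for the grammar. In the first two cases, nested sequents of polynomial height suffice to derive all valid formulae.
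\end{abstract}

\section{Introduction}

A grammar logic is a multi-modal logic whose axioms are read off the productions of a grammar. Over an alphabet $\Sigma$ of indices, the context-free production on the left yields the axiom on the right:
\[
a\to b_1\cdots b_k \qquad\qquad [a]A\supset[b_1]\cdots[b_k]A .
\]
The logic is \emph{regular} if the words derivable from each letter form a regular language. It has \emph{converse} if each letter $a$ is paired with a letter $\bar a$ denoting the inverse relation. The class contains K, T, KB, K4, K5, S4 and S5, together with their tense and multi-agent versions. It also captures the complex role inclusions of the description logic underlying OWL~2~\cite{HKS}.

These logics are all decidable in exponential time, but their complexity is sensitive to small changes. The Euclidean production $a\to\bar a a$ gives an NP-complete logic if formulae use only the index $a$, and an EXPTIME-complete one if they also use $\bar a$. Without converse, $a\to ba$ gives a PSPACE-complete logic and $a\to ab$ an EXPTIME-complete one. To say what an optimal procedure for a given logic is, one has to know its complexity as a function of its grammar. That is the problem we solve.

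Grammar logics go back to Fari\~nas del Cerro and Penttonen~\cite{FP}. Baldoni, Giordano and Martelli~\cite{BGM} proved satisfiability decidable for right linear grammars and undecidable for context-free ones. Demri~\cite{D01} placed the former problem in EXPTIME, and Demri and de Nivelle~\cite{DN} extended this bound to regular grammar logics with converse. Tableau procedures appear in~\cite{GN,NS} and, for description logics, in~\cite{HS04,HKS}. Tiu, Ianovski and Gor\'e~\cite{TIG} gave nested sequent calculi with terminating proof search, and left optimal complexity for further work. For individual logics there are the classical results of~\cite{Ladner,HM,Spaan,H96}.

Two lines of work come closest to a classification. Demri identified families of converse-free regular grammar logics that are EXPTIME-complete~\cite{D01}, and other families that are in PSPACE~\cite{D02}. Hemaspaandra and Schnoor~\cite{HS08} and Michaliszyn and Otop~\cite{MO} classified the logics of universal Horn frame conditions. Their conditions are more general than ours, but their language has one modality and no converse, and local satisfiability is then always in PSPACE. For arbitrary first-order conditions, not even decidability can be recognised effectively~\cite{M26}. To our knowledge, no classification of the regular grammar logics was known, with or without converse, nor was it known that only three complexities occur.

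In Section~\ref{sec:pumps} we introduce \emph{pumps}, which are finite trees with a segment that can be repeated indefinitely. Closing the repeated tree under the grammar may stretch an edge of the segment forward, to later copies, or backward, to earlier ones. The classification, stated in Section~\ref{sec:class}, is then as follows. If every pump has an edge that stretches backward, the logic is NP-complete. If some pump has no stretching edge and all its copies can be reached in boundedly many modal steps, the logic is EXPTIME-complete. Every other logic is PSPACE-complete. Section~\ref{sec:lower} gives the lower bounds and Section~\ref{sec:upper} the matching procedures. The proofs are in the appendix.

We present grammars as semi-Thue systems, following~\cite{DN,TIG}. Several techniques are borrowed. Formulae labelled by automaton states come from~\cite{HS04,GN}, and summarising the closed walks at a node is usual for two-way tree automata~\cite{Vardi}. Our counting argument for PSPACE generalises the monotonicity arguments for transitive relations in~\cite{Ladner,Spaan,HST}. Words that begin and end with $b$ and are derivable from $b$ play a related role in work on well quasi-orders~\cite{BEH}. The polynomial bounds rest on Simon's factorisation forest theorem~\cite{Simon}.

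\section{Grammar logics}\label{sec:logic}

Let $\Sigma$ be a finite alphabet with a converse operation satisfying $\bar{\bar a}=a\neq\bar a$. The converse of a word $a_1\cdots a_k$ is $\bar a_k\cdots\bar a_1$. We fix a set $\Sigma_0\subseteq\Sigma$ of indices that formulae may use. Formulae are in negation normal form:
\[
A::=p\mid\neg p\mid A\land A\mid A\lor A\mid[a]A\mid\dia aA\qquad(a\in\Sigma_0).
\]
Negation, implication and $\top$ are abbreviations.

A \emph{graph} is a non-empty set of nodes with $\Sigma$-labelled edges such that $x\tr a y$ iff $y\tr{\bar a}x$. A \emph{walk} may be empty and may repeat nodes and edges. Its \emph{label} is the word it spells. A \emph{homomorphism} is a map on nodes that preserves labelled edges. A \emph{model} is a graph with a valuation, in which $[a]$ and $\dia a$ quantify over $a$-edges.

Throughout, $S$ is a finite set of productions $a\to u$ with $a\in\Sigma$ and $u\in\Sigma^*$. We write $L_a$ for the set of words derivable from $a$, including $a$ itself. We assume that $S$ is \emph{closed}, so that it contains $\bar a\to\bar u$ whenever it contains $a\to u$, and \emph{regular}, so that every $L_a$ is a regular language.

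\begin{definition}
A graph is an \emph{$S$-frame} if $x\tr ay$ holds whenever $a\to u$ is in $S$ and some walk from $x$ to $y$ has label $u$. An \emph{$S$-model} is a model on an $S$-frame. For fixed $S$ and $\Sigma_0$ we consider two problems.
\begin{itemize}
\item $\Sat$: given $A$, is $A$ true at some node of some $S$-model?
\item $\GSat$: given $A$ and $C$, is there an $S$-model in which $A$ is true at some node and $C$ at every node?
\end{itemize}
\end{definition}

The case $\Sigma_0=\Sigma$ is the logic $\mathrm{Km}(S)$ of~\cite{TIG}. The problem $\GSat$ is the complement of global consequence, up to negating $A$.

The \emph{closure} $\cl(G)$ of a graph $G$ has the same nodes as $G$. It has an edge $x\tr ay$ iff some walk from $x$ to $y$ in $G$ has its label in $L_a$.

\begin{lemma}\label{lem:cl}
The graph $\cl(G)$ is an $S$-frame containing $G$. In an $S$-frame, a walk from $x$ to $y$ with label in $L_a$ implies $x\tr ay$. Hence every homomorphism from $G$ to an $S$-frame is also a homomorphism from $\cl(G)$.
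\end{lemma}

A \emph{tree} is a rooted tree in which each parent is joined to each child by one edge labelled in $\Sigma_0$. The converse edges are added to make it a graph. We write $\sub x$ for the subtree of $T$ rooted at $x$. A \emph{hop} in $T$ is an edge of $\cl(T)$ labelled in $\Sigma_0$. Thus hops are the steps that a single modality can make.

\section{Walks and pumps}\label{sec:pumps}

Identify words $u$ and $v$ if $xuy\in L_a\Leftrightarrow xvy\in L_a$ for all words $x,y$ and all $a\in\Sigma$. The quotient is a finite monoid $M$, computable from automata for the $L_a$. Let $h:\Sigma^*\to M$ be the quotient map and put $F_a=h(L_a)$, so that $L_a=h^{-1}(F_a)$. As $S$ is closed, converse is well defined on $M$, and $\bar F_a=F_{\bar a}$. As $S$ is context-free,
\begin{equation}\label{eq:subst}
m_1h(b)m_2\in F_a\ \text{ and }\ m\in F_b\quad\text{imply}\quad m_1mm_2\in F_a .
\end{equation}
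Products and converses of subsets of $M$ are taken elementwise.

The \emph{value} of a walk is the image of its label under $h$. Let $W_G(x,y)\subseteq M$ be the set of values of walks from $x$ to $y$ in $G$. We omit $G$ when it is clear. The following facts are used without comment.
\begin{itemize}
\item $x\tr ay$ in $\cl(G)$ iff $W(x,y)$ meets $F_a$.
\item $W(y,x)=\overline{W(x,y)}$ and $W(x,y)W(y,z)\subseteq W(x,z)$.
\item In a tree, the last inclusion is an equality if $y$ is on the path from $x$ to $z$.
\end{itemize}

\begin{definition}[Pump]
A \emph{pump} $(T,r,s)$ is a finite tree $T$ with a node $s$ and a proper ancestor $r$ of $s$ such that $W(r,r)=W(s,s)$ and the set $E=W(r,s)$ satisfies $EE=E$. The path from $r$ to $s$, with its edges directed towards $s$, is the \emph{spine}.
\end{definition}

Let $U=\sub r$ and let $X\subseteq\{0,1\}^*$ be non-empty and prefix-closed. The tree $T_X$ is obtained from $T$ by adding a copy $U_\alpha$ of $U$ for each non-empty $\alpha\in X$. We write $y_\alpha$ for the copy of $y$ in $U_\alpha$, with $y_\epsilon=y$. The copies are glued by the identifications $r_{\alpha0}=r_{\alpha1}=s_\alpha$. We call $T$ the \emph{piece} $\epsilon$, and $U_\alpha$ the piece $\alpha$ for $\alpha\ne\epsilon$.

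\begin{lemma}\label{lem:pump}
If $y_\alpha$ and $z_\alpha$ lie in the piece $\alpha$, then $W_{T_X}(y_\alpha,z_\alpha)=W_T(y,z)$.
\end{lemma}

Walks between pieces can now be computed in $T$. Let $y,z$ be on the spine. Suppose that $\alpha$ and $\beta$ extend their longest common prefix by $i$ and $j$ bits respectively. Cutting the path from $y_\alpha$ to $z_\beta$ at the glued nodes gives, with $E^0=\bar E^0=\{1\}$,
\begin{equation}\label{eq:between}
W_{T_X}(y_\alpha,z_\beta)=
\begin{cases}
W(y,s)\,E^{j-1}\,W(r,z)&\text{if }i=0<j,\\
W(y,r)\,\bar E^{i-1}\,W(s,z)&\text{if }j=0<i,\\
W(y,r)\,\bar E^{i-1}E^{j-1}\,W(r,z)&\text{if }i,j>0.
\end{cases}
\end{equation}

Pumps occur on every long branch. Let $y\tr by'$ be an edge on the downward path from $u$ to $v$. Its \emph{profile relative to $(u,v)$} is the tuple
\[
\bigl(b,\ W(u,y),\ W(y,y'),\ W(y',v)\bigr).
\]

\begin{lemma}\label{lem:ramsey}
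There is a constant $H$, depending only on $S$, with the following property. Let $k\ge2$. Every downward path with more than $k^H$ edges, in any tree, contains nodes $r_0,\dots,r_k$, each a proper ancestor of the next, such that:
\begin{enumerate}
\item all the sets $W(r_i,r_i)$ are equal;
\item all the sets $W(r_i,r_j)$ with $i<j$ equal one set $E$, and $EE=E$;
\item the set of profiles, relative to $(r_i,r_j)$, of the edges between $r_i$ and $r_j$ is the same for all $i<j$.
\end{enumerate}
\end{lemma}

\section{The classification}\label{sec:class}

\begin{definition}[Stretching and tightness]
A spine edge $y\tr by'$ of a pump
\begin{itemize}
\item \emph{stretches forward} if $W(y,s)\,E\,W(r,y')$ meets $F_b$;
\item \emph{stretches backward} if $W(y,r)\,\bar E\,W(s,y')$ meets $F_b$.
\end{itemize}
The pump is \emph{tight} if no spine edge stretches in either direction.
\end{definition}

Suppose that $\beta$ extends $\alpha$ by at least two bits. By~\eqref{eq:between}, the edge stretches forward iff $y_\alpha\tr by'_\beta$ in $\cl(T_X)$. It stretches backward iff $y_\beta\tr by'_\alpha$ in $\cl(T_X)$.

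\begin{definition}[Bridge]
A pump is \emph{bridged} if there is a spine node $r'\ne r$ with $W(r,r')=E$, and a sequence of hops from the root to $s$ none of whose nodes lies in $(\sub r)\setminus(\sub{r'})$.
\end{definition}

\begin{theorem}[Trichotomy]\label{thm:main}
Let $S$ be a regular closed system and let $\Sigma_0\subseteq\Sigma$. If every pump has an edge that stretches backward, then $\Sat$ and $\GSat$ are NP-complete. Otherwise:
\begin{enumerate}
\item $\Sat$ is EXPTIME-complete if some pump is tight and bridged, and PSPACE-complete if none is;
\item $\GSat$ is EXPTIME-complete if some pump is tight, and PSPACE-complete if none is.
\end{enumerate}
Which case applies is decidable from $\Sigma_0$ and finite automata for the languages $L_a$.
\end{theorem}

\begin{example}
Let $\Sigma_0=\{a\}$. For K, no edge stretches and no pump is bridged, so $\Sat$ is PSPACE-complete and $\GSat$ is EXPTIME-complete. For K4, every spine edge stretches forward and none backward, so both problems are PSPACE-complete. For K5 we have $L_a=\{a\}\cup\bar a\Sigma^*a$. Every spine edge then stretches backward, so both problems are NP-complete.

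Now take K5 with $\Sigma_0=\{a,\bar a\}$. Consider a long path labelled $a\bar aa\bar a\cdots$, whose nodes are alternately sources and sinks of $a$-edges. Lemma~\ref{lem:ramsey} supplies nodes $r,r',s$ of the same kind, at depth at least two, with $W(r,r')=E$. The closure of $T_X$ adds edges only between sinks, so the pump is tight. One hop leads from the first sink to any other, so the pump is bridged. Hence $\Sat$ is EXPTIME-complete.
\end{example}

Without converse, the criterion becomes a condition on words. Call $w=b_1\cdots b_\ell$, with $\ell\ge1$, \emph{tight} if
\[
b_j\,(b_{j+1}\cdots b_\ell b_1\cdots b_j)^n\notin L_{b_j}\qquad\text{for all $j$ and all $n\ge1$.}
\]
Call $w$ \emph{bridged} if there are $a\in\Sigma_0$, a word $u$ and a prefix $v$ of $w$ such that $uw^nv\in L_a$ for infinitely many $n$.

\begin{corollary}\label{cor:words}
Suppose that $\Sigma_0\neq\emptyset$ contains exactly one letter of each pair $a,\bar a$, and that $L_a\subseteq\Sigma_0^*$ for all $a\in\Sigma_0$. Then $\Sat$ is EXPTIME-complete if some word over $\Sigma_0$ is tight and bridged, and PSPACE-complete otherwise. The same holds for $\GSat$ with ``bridged'' omitted.
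\end{corollary}

For $a\to ab$, the word $b$ is tight and bridged. For $a\to ba$, no word is bridged. This accounts for the examples in the introduction.

\section{Lower bounds}\label{sec:lower}

We simulate an alternating machine on $T_X$, with one configuration at each node $s_\alpha$. Boxes copy the configuration along the spine, one edge at a time. The difficulty is that a box also reaches nodes in other copies. The first lemma says that it reaches distant copies only if an edge stretches.

\begin{lemma}\label{lem:sep}
Let $y\tr by'$ be a spine edge, let $\alpha,\beta,i,j$ be as in~\eqref{eq:between}, and suppose that $y_\alpha\tr by'_\beta$ in $\cl(T_X)$. If $i\ge2$, the edge stretches backward. If $i\le1$ and $j\ge2$, it stretches forward.
\end{lemma}

Nearby copies can be told apart by propositional markers. It remains to impose the transition rules at all the nodes $s_\alpha$. Nested boxes do this up to polynomial depth. A bridge does it at every depth.

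\begin{lemma}\label{lem:bridge}
For a bridged pump there is a word $v\in\Sigma_0^*$ such that, for all $X$ and all $\alpha\in X$, the graph $\cl(T_X)$ has a walk labelled $v$ from the root to $s_\alpha$.
\end{lemma}

\begin{theorem}\label{thm:lower}
\begin{enumerate}
\item[(a)] If some pump has no edge that stretches backward, $\Sat$ is PSPACE-hard.
\item[(b)] If some pump is tight, $\GSat$ is EXPTIME-hard.
\item[(c)] If some pump is tight and bridged, $\Sat$ is EXPTIME-hard.
\end{enumerate}
\end{theorem}

\section{Decision procedures}\label{sec:upper}

Fix an input $A$ for $\Sat$, or $A,C$ for $\GSat$. Let $n$ be the number of its subformulae. Conditions that mention $C$ are omitted for $\Sat$.

\subsection{A polynomial-space procedure}

A set of subformulae is \emph{saturated} if it contains $C$, contains no pair $p,\neg p$, and contains both conjuncts of each of its conjunctions and some disjunct of each of its disjunctions.

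\begin{definition}[Tableau]
A \emph{tableau} is a possibly infinite tree $T$ with a saturated set $\Delta(x)$ at each node, such that:
\begin{enumerate}
\item $A$ belongs to the set at the root;
\item if $[a]B\in\Delta(x)$ and $x\tr ay$ in $\cl(T)$, then $B\in\Delta(y)$;
\item each edge $x\tr by$ from parent to child is \emph{assigned} to a formula $\dia bB\in\Delta(x)$ with $B\in\Delta(y)$;
\item in the case of $\Sat$, every node is reachable from the root in at most $n$ hops.
\end{enumerate}
A node is \emph{realised} if each of its diamond formulae has an edge assigned to it.
\end{definition}

\begin{lemma}\label{lem:tableau}
A satisfiable input has a tableau in which every node is realised.
\end{lemma}

To explore a tableau one branch at a time, we record at each node the boxes that are passing through it. A \emph{labelled formula} is a pair $m:B$, where $m\in M$ and $B$ is a box subformula. There are at most $|M|n$ of them.

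\begin{definition}[State]
A \emph{state} $\Lambda$ is a saturated set together with a set of labelled formulae, such that:
\begin{itemize}
\item $[a]B\in\Lambda$ implies $1:[a]B\in\Lambda$;
\item $m:[a]B\in\Lambda$ and $m\in F_a$ imply $B\in\Lambda$.
\end{itemize}
We write $\Lambda\fit b\Lambda'$ if, for all labelled formulae $m:B$,
\[
m:B\in\Lambda\ \Rightarrow\ mh(b):B\in\Lambda'
\qquad\text{and}\qquad
m:B\in\Lambda'\ \Rightarrow\ mh(\bar b):B\in\Lambda .
\]
\end{definition}

\begin{lemma}\label{lem:truth}
Let each node $x$ of a graph $G$ carry a state $\Lambda(x)$. Suppose that $x\tr by$ implies $\Lambda(x)\fit b\Lambda(y)$, and that for each $\dia bB\in\Lambda(x)$ there is an edge $x\tr by$ with $B\in\Lambda(y)$. Then $\cl(G)$ has a valuation making every formula in each $\Lambda(x)$ true at $x$.
\end{lemma}

For a node $x$ of a tableau, put
\[
\Lambda(x)=\Delta(x)\cup\{\,m:B\mid B\text{ is a box formula in some }\Delta(y)\text{ and }m\in W_{\cl(T)}(y,x)\,\}.
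\]
This is a state, by Lemma~\ref{lem:cl} and condition~2 on tableaux. The walks here are taken in the closure, so
\begin{equation}\label{eq:fit}
x\tr by\text{ in }\cl(T)\quad\text{implies}\quad\Lambda(x)\fit b\Lambda(y).
\end{equation}
An edge $x\tr by$ assigned to $\dia bB$ is \emph{redundant} if some node $z$ on the path from the root to $x$ has $B\in\Lambda(z)$ and $\Lambda(x)\fit b\Lambda(z)$.

Put $k=4n(|M|n+1)$ and $K=k^H$. Thus $K$ is polynomial in $n$. The next lemma is the heart of the upper bound.

\begin{lemma}\label{lem:redundant}
Suppose that no pump is tight, or that the problem is $\Sat$ and no pump is both tight and bridged. Then every downward path with more than $K$ edges in a tableau contains a redundant edge.
\end{lemma}

\begin{figure}[t]
$\mathit{Search}(\Lambda_0,\dots,\Lambda_i)$
\begin{enumerate}
\item If $i>K$, reject.
\item For each $\dia bB\in\Lambda_i$:
\begin{enumerate}
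\item if some $j\le i$ has $B\in\Lambda_j$ and $\Lambda_i\fit b\Lambda_j$, pass to the next formula;
\item otherwise guess a state $\Lambda$ with $B\in\Lambda$ and $\Lambda_i\fit b\Lambda$, and call $\mathit{Search}(\Lambda_0,\dots,\Lambda_i,\Lambda)$. Reject if there is no such state or the call rejects.
\end{enumerate}
\item Accept.
\end{enumerate}
\caption{A non-deterministic procedure, started on a guessed state $\Lambda_0\ni A$.}
\label{fig:search}
\end{figure}

\begin{theorem}\label{thm:pspace}
Both $\Sat$ and $\GSat$ are in EXPTIME. Under the hypothesis of Lemma~\ref{lem:redundant}, the procedure in Figure~\ref{fig:search} decides the problem concerned, which is therefore in PSPACE.
\end{theorem}

The EXPTIME bound is essentially that of~\cite{DN}, and we include its short proof for completeness. Lemma~\ref{lem:redundant} also bounds proof search in the deep nested sequent calculus $\mathrm{DKm}(S)$ of~\cite{TIG}.

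\begin{corollary}\label{cor:nested}
If no pump is tight and bridged, every valid formula has a derivation in $\mathrm{DKm}(S)$ whose nested sequents have height polynomial in the size of the formula.
\end{corollary}

\subsection{Small models}

An edge that stretches backward lets a node use the witnesses already chosen for one of its ancestors. This stops the selection of witnesses at a depth that does not depend on the input.

\begin{theorem}\label{thm:np}
Suppose that every pump has an edge that stretches backward. Then every satisfiable input of $\Sat$ or $\GSat$ has an $S$-model of size polynomial in $n$. Both problems are therefore in NP.
\end{theorem}

\section{Conclusion and future work}

The complexity of a regular grammar logic is determined by the way its grammar acts on periodic trees. Backward stretching lets distant nodes share witnesses. Forward stretching lets the information carried along a branch change only polynomially often. If neither occurs on a pump that the modalities can reach throughout, the logic can simulate alternating polynomial space.

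Three questions remain. First, the degree of the polynomial $K$ depends on the factorisation forest bound, and we test the criterion through monadic second-order logic. Sharper bounds for both would be useful in an implementation. Second, we have not treated seriality, nominals or graded modalities. Third, the proofs depend on the finiteness of $M$, and so leave the non-regular context-free grammar logics unclassified.

\begin{thebibliography}{99}\small
\bibitem{BGM} M. Baldoni, L. Giordano and A. Martelli. A tableau calculus for multimodal logics and some (un)decidability results. In \emph{TABLEAUX}, 1998.
\bibitem{BEH} W. Bucher, A. Ehrenfeucht and D. Haussler. On total regulators generated by derivation relations. \emph{Theoret. Comput. Sci.} 40, 1985.
\bibitem{CKS} A. Chandra, D. Kozen and L. Stockmeyer. Alternation. \emph{J. ACM} 28, 1981.
\bibitem{D01} S. Demri. The complexity of regularity in grammar logics and related modal logics. \emph{J. Logic Comput.} 11, 2001.
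\bibitem{D02} S. Demri. Modal logics with weak forms of recursion: PSPACE specimens. In \emph{Advances in Modal Logic} 3, 2002.
\bibitem{DN} S. Demri and H. de Nivelle. Deciding regular grammar logics with converse through first-order logic. \emph{J. Logic Lang. Inform.} 14, 2005.
\bibitem{FP} L. Fari\~nas del Cerro and M. Penttonen. Grammar logics. \emph{Logique et Analyse} 121--122, 1988.
\bibitem{GN} R. Gor\'e and L. A. Nguyen. A tableau calculus with automaton-labelled formulae for regular grammar logics. In \emph{TABLEAUX}, 2005.
\bibitem{HM} J. Halpern and Y. Moses. A guide to completeness and complexity for modal logics of knowledge and belief. \emph{Artificial Intelligence} 54, 1992.
\bibitem{H96} E. Hemaspaandra. The price of universality. \emph{Notre Dame J. Formal Logic} 37, 1996.
\bibitem{HS08} E. Hemaspaandra and H. Schnoor. On the complexity of elementary modal logics. In \emph{STACS}, 2008.
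\bibitem{HKS} I. Horrocks, O. Kutz and U. Sattler. The even more irresistible $\mathcal{SROIQ}$. In \emph{KR}, 2006.
\bibitem{HS04} I. Horrocks and U. Sattler. Decidability of $\mathcal{SHIQ}$ with complex role inclusion axioms. \emph{Artificial Intelligence} 160, 2004.
\bibitem{HST} I. Horrocks, U. Sattler and S. Tobies. Practical reasoning for expressive description logics. In \emph{LPAR}, 1999.
\bibitem{Ladner} R. Ladner. The computational complexity of provability in systems of modal propositional logic. \emph{SIAM J. Comput.} 6, 1977.
\bibitem{M26} J. Michaliszyn. Decidability of elementary modal logics is undecidable. arXiv:2611.11199, 2026.
\bibitem{MO} J. Michaliszyn and J. Otop. Decidable elementary modal logics. In \emph{LICS}, 2012.
\bibitem{NS} L. A. Nguyen and A. Sza{\l}as. ExpTime tableau decision procedures for regular grammar logics with converse. \emph{Studia Logica} 98, 2011.
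\bibitem{Pratt} V. Pratt. Models of program logics. In \emph{FOCS}, 1979.
\bibitem{Simon} I. Simon. Factorization forests of finite height. \emph{Theoret. Comput. Sci.} 72, 1990.
\bibitem{Spaan} E. Spaan. The complexity of propositional tense logics. In \emph{Diamonds and Defaults}, Kluwer, 1993.
\bibitem{TW} J. Thatcher and J. Wright. Generalized finite automata theory with an application to a decision problem of second-order logic. \emph{Math. Systems Theory} 2, 1968.
\bibitem{TIG} A. Tiu, E. Ianovski and R. Gor\'e. Grammar logics in nested sequent calculus: proof theory and decision procedures. In \emph{Advances in Modal Logic} 9, 2012.
\bibitem{Vardi} M. Vardi. Reasoning about the past with two-way automata. In \emph{ICALP}, 1998.
\end{thebibliography}

\appendix
\section{Proofs}

\head{Lemma}{lem:cl}The closure is the least $S$-frame containing a graph.
\begin{proof}
We have $a\in L_a$ and $\bar L_a=L_{\bar a}$. Also $L_{b_1}\cdots L_{b_k}\subseteq L_a$ for each production $a\to b_1\cdots b_k$. These facts give the first claim. The second follows by induction on the length of a derivation from $a$. The third holds because homomorphisms preserve walks.
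\end{proof}

\head{Lemma}{lem:pump}Within a piece, $W_{T_X}$ agrees with $W_T$.
\begin{proof}
Put $\Omega=W_T(r,r)=W_T(s,s)$.

For $\supseteq$, use induction on $|\alpha|$. The case $\alpha=\epsilon$ is immediate. Otherwise $r_\alpha$ is the copy of $s$ in the parent piece, so by induction it has closed walks with every value in $\Omega$. A walk in $T$ between nodes of $U$ consists of parts inside $U$ and closed walks at $r$. Copy the former into $U_\alpha$, and replace the latter by closed walks at $r_\alpha$ with the same values.

For $\subseteq$, use induction on the length of a walk from $y_\alpha$ to $z_\alpha$, for all pieces at once. The empty walk is trivial. If the first edge lies in the piece $\alpha$, apply the induction hypothesis to the rest of the walk.

Otherwise $y_\alpha$ is a glued node, so $y\in\{r,s\}$. The first edge lies in another piece $\beta$, where the glued node is again a copy of $r$ or $s$. As $T_X$ is a tree, the walk must return to this node. Up to its first return it is a closed walk whose first edge lies in the piece $\beta$. By the previous case, its value lies in $\Omega=W_T(y,y)$. The remainder is shorter, so its value lies in $W_T(y,z)$.
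\end{proof}

\head{Lemma}{lem:ramsey}A path with more than $k^H$ edges contains $k$ consecutive segments of the same type.
\begin{proof}
Simon's theorem~\cite{Simon} states that for every finite semigroup $N$ there is a constant $H$ as follows. Every non-empty word over $N$ is the yield of an ordered tree of height at most $H$ in which, at each node with more than two children, the yields of the children all have the same idempotent product. A word of length greater than $k^H$ forces a node with more than $k\geq 2$ children. It therefore has $k$ consecutive non-empty factors with the same idempotent product.

Let $N$ consist of all tuples $(\Omega,\Omega',E,\Pi)$, where $\Omega,\Omega',E\subseteq M$ and $\Pi$ is a set of tuples $(b,P,D,Q)$ with $b\in\Sigma$ and $P,D,Q\subseteq M$. Define
\[
(\Omega_1,\Omega_1',E_1,\Pi_1)(\Omega_2,\Omega_2',E_2,\Pi_2)=(\Omega_1,\ \Omega_2',\ E_1E_2,\ \Pi_1E_2\cup E_1\Pi_2).
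\]
Here $\Pi E$ replaces each $Q$ by $QE$, and $E\Pi$ replaces each $P$ by $EP$. This product is associative.

For a proper ancestor $u$ of $v$, let $\tau(u,v)=(W(u,u),W(v,v),W(u,v),\Pi)$, where $\Pi$ is the set of profiles relative to $(u,v)$. Since $W$ is multiplicative along paths, $\tau(u,v)\tau(v,w)=\tau(u,w)$. Apply Simon's theorem to the word formed by the types $\tau$ of the successive edges. We obtain $r_0,\dots,r_k$ such that all $\tau(r_i,r_j)$ with $i<j$ equal one idempotent. This gives (2) and (3), and it gives (1) because $k\ge2$.
\end{proof}

\head{Lemma}{lem:sep}A $b$-edge between distant copies forces stretching.
\begin{proof}
By assumption, the set given by~\eqref{eq:between} for $z=y'$ meets $F_b$. The cases $j=0$ and $i=0$ are the definitions of stretching.

Suppose that $i\ge2$ and $j\ge1$. We have
\[
\bar EE=\bar E\bar EE\subseteq\bar E\,W(s,s)=\bar E\,W(r,r)=\bar E .
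\]
So the set is contained in
\[
W(y,r)\bar E\,W(r,y')=W(y,r)\bar E\bar E\,W(r,y')\subseteq W(y,r)\bar E\,W(s,y').
\]
If $i=1$ and $j\ge2$, the set equals $W(y,r)EE\,W(r,y')$, which is contained in $W(y,s)E\,W(r,y')$.
\end{proof}

\head{Lemma}{lem:bridge}In a bridged pump, one word leads from the root to every $s_\alpha$.
\begin{proof}
Let $z_0,\dots,z_d$ be the nodes of the sequence of hops, and let $v$ be its label. Each $z_i$ lies outside $U$ or inside $\sub{r'}$. The root lies outside $U$, since $r'\neq r$. Keep the nodes outside $U$ fixed, and move the others to their copies in $U_\alpha$. The new sequence runs from the root to $s_\alpha$.

By Lemma~\ref{lem:pump}, a hop between two nodes of the same kind is preserved. If $z\notin U$ and $z'\in\sub{r'}$, then
\[
W_{T_X}(z,z'_\alpha)=W(z,r)\,E^{|\alpha|}\,W(r,r')\,W(r',z')=W_T(z,z'),
\]
because $W(r,r')=E=EE$. Taking converses gives the same for hops in the other direction.
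\end{proof}

\head{Theorem}{thm:lower}The three lower bounds.
\begin{proof}
\emph{The source problem.} Take lists of variables $\vec p=p_1,\dots,p_t$ and $\vec q=q_1,\dots,q_t$, and propositional formulae $I(\vec q)$, $J_0(\vec p,\vec q)$ and $J_1(\vec p,\vec q)$. A \emph{solution on $X$} is a map $f:X\to\{0,1\}^t$ such that $I(f(\epsilon))$ holds and $J_i(f(\alpha),f(\alpha i))$ holds whenever $\alpha i\in X$.

Existence of a solution is EXPTIME-hard for $X=\{0,1\}^*$. It is PSPACE-hard for $X=\{0,1\}^{\le d}$ with $d$ given in unary. To see this, recall that alternating polynomial space is EXPTIME and alternating polynomial time is PSPACE~\cite{CKS}. Take an alternating machine that always halts and has two successors at each non-halting configuration. Let a vector encode a configuration and one extra bit. The formula $I$ says that the configuration is initial and not rejecting. The formula $J_i$ says that the new configuration is not rejecting and is:
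\begin{itemize}
\item the $i$-th successor of the old one, if that is universal;
\item the successor named by the old extra bit, if it is existential;
\item the old configuration, if it is halting.
\end{itemize}
With $d$ the time bound in the second case, a solution exists iff the machine accepts.

\emph{Colours.} Use $X=\{0,1\}^{\le d}$ for (a), and $X=\{0,1\}^*$ for (b) and (c). Let the spine be $r=y^0\tr{b_1}y^1\cdots\tr{b_\ell}y^\ell=s$. The \emph{colour} $c(\alpha)$ consists of the last bit of $\alpha$ (taken as $0$ for $\epsilon$) together with $|\alpha|$ in case (a), or with $|\alpha|\bmod2$ in cases (b) and (c). The colour of $\alpha i$ depends only on $c=c(\alpha)$ and $i$, and we denote it by $ci$. We claim that for $1\le e\le\ell$,
\begin{equation}\label{eq:private}
y^{e-1}_\alpha\tr{b_e}y^e_\beta\text{ in }\cl(T_X)\ \text{ and }\ c(\alpha)=c(\beta)\quad\text{imply}\quad\alpha=\beta .
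\end{equation}
Distinct words of the same colour are neither siblings nor parent and child. So, in the notation of~\eqref{eq:between}, they have $\max(i,j)\ge2$. In case (a) they also have $i=j$. Lemma~\ref{lem:sep} then contradicts the hypothesis on the pump, which proves the claim.

\emph{The formulae.} Suppose that a formula $\theta(y)$ is attached to each node $y$ of a finite tree. Define
\[
\delta(y)=\theta(y)\land\bigwedge\{\dia b\delta(y')\mid y'\text{ is a child of }y\text{ and }y\tr by'\}.
\]
The \emph{description} of the tree is $\delta$ of its root. It holds at a node $w$ of a model iff some homomorphism sends the root to $w$ and each $y$ to a node satisfying $\theta(y)$.

Take new variables $o_{e,c}$ for $1\le e\le\ell$ and each colour $c$. Let $D_c$ be the description of $U$ with the following conjuncts attached, and $\top$ elsewhere.
\begin{itemize}
\item At $y^e$, for $1\le e\le\ell$, attach $o_{e,c}$.
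\item At $y^{e-1}$, for $1\le e\le\ell$ and $1\le j\le t$, attach
\[
\bigl(x_j\supset[b_e](o_{e,c}\supset p_j)\bigr)\land\bigl(\neg x_j\supset[b_e](o_{e,c}\supset\neg p_j)\bigr),
\]
where $x_j$ is $q_j$ if $e=1$ and $p_j$ otherwise.
\item At $s$, attach $J_i(\vec p,\vec q)$, where $i$ is the last-bit component of $c$.
\end{itemize}
Let $D$ be the description of $T$ with $o_{\ell,c(\epsilon)}\land I(\vec q)$ attached at $s$. Put
\[
C=\bigwedge_c\bigl(o_{\ell,c}\supset D_{c0}\land D_{c1}\bigr),
\]
where $c$ ranges over the colours of words that have children in $X$. Let $u$ be the label of the path from the root to $s$, let $w=b_1\cdots b_\ell$, and let $v$ be as in Lemma~\ref{lem:bridge}. A word inside a box denotes the corresponding sequence of boxes. The reductions produce
\[
\text{(a) }D\land\bigwedge_{i<d}[uw^i]C,\qquad\text{(b) the pair }D,C,\qquad\text{(c) }D\land[v]C .
\]
The pump is fixed, so these have polynomial size.

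\emph{From a solution to a model.} Let $f$ be a solution, and take the frame $\cl(T_X)$. Make $o_{e,c}$ true exactly at the nodes $y^e_\alpha$ with $c(\alpha)=c$. Give $\vec q$ the value $f(\alpha)$ at $s_\alpha$. Give $\vec p$ the value $f(\alpha)$ at $y^e_{\alpha i}$ for $1\le e\le\ell$. All other values are arbitrary.

Then $D$ holds at the root. The piece $\alpha i$ witnesses $D_{c(\alpha i)}$ at $s_\alpha$, since by~\eqref{eq:private} each box in this formula constrains only the next spine node of the same piece. So $C$ holds everywhere, and the output of each reduction is satisfied.

\emph{From a model to a solution.} Given an $S$-model of the output, we build a homomorphism $g$ from $T_X$ into it, piece by piece, such that $o_{\ell,c(\alpha)}$ holds at $g(s_\alpha)$. The formula $D$ defines $g$ on $T$.

Suppose that $g$ is defined on the pieces indexed by the prefixes of $\alpha$, and that $\alpha$ has children in $X$. Then $C$ holds at $g(s_\alpha)$. In case (a), this is because the path to $s_\alpha$ has label $uw^{|\alpha|}$. In case (b), $C$ holds everywhere. In case (c), apply Lemma~\ref{lem:bridge} to the set of prefixes of $\alpha$, and then Lemma~\ref{lem:cl}. So $D_{c(\alpha0)}$ and $D_{c(\alpha1)}$ hold at $g(s_\alpha)$, and they extend $g$ to the two new pieces.

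Let $f(\alpha)$ be the value of $\vec q$ at $g(s_\alpha)$. The boxes in $D_{c(\alpha i)}$ copy $f(\alpha)$ into $\vec p$ at each spine node up to $g(s_{\alpha i})$, where $J_i$ holds. So $f$ is a solution.
\end{proof}

\head{Lemma}{lem:tableau}A satisfiable input has a fully realised tableau.
\begin{proof}
Take an $S$-model of the input. We grow a tree $T$ and a homomorphism $g$ into this model, so that every formula in $\Delta(x)$ is true at $g(x)$. Start with a root that carries $A$ and is mapped to a node satisfying $A$. In each round, perform all the following steps that apply to the current finite tree.
\begin{itemize}
\item Add $C$, both conjuncts of each conjunction, and a true disjunct of each disjunction.
\item For $\dia bB\in\Delta(x)$ with no assigned edge, create a $b$-child carrying $B$. Map it to a witness of $\dia bB$ at $g(x)$.
\item For $[a]B\in\Delta(x)$ and $x\tr ay$ in the current closure, add $B$ to $\Delta(y)$.
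\end{itemize}
The last step preserves truth by Lemma~\ref{lem:cl}. Since walks are finite, the union of all rounds satisfies conditions 1--3, and all its nodes are saturated and realised.

For $\Sat$, write $\mathrm{md}$ for modal depth. By induction on the construction, $B\in\Delta(x)$ implies that $x$ is reachable from the root in at most $\mathrm{md}(A)-\mathrm{md}(B)$ hops. Every node receives a formula when it is created, so condition~4 holds.
\end{proof}

\head{Lemma}{lem:truth}A graph of states with witnesses yields a model.
\begin{proof}
Make $p$ true at $x$ iff $p\in\Lambda(x)$, and use induction on formulae. The propositional cases follow from saturation, and the diamond case from the hypothesis. Suppose that $[a]B\in\Lambda(x)$ and $x\tr ay$ in $\cl(G)$. Some walk in $G$ from $x$ to $y$ has a value $m\in F_a$. Following it from $1:[a]B\in\Lambda(x)$ gives $m:[a]B\in\Lambda(y)$. Hence $B\in\Lambda(y)$.
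\end{proof}

\head{Lemma}{lem:redundant}Every path with more than $K$ edges contains a redundant edge.
\begin{proof}
Take $r_0,\dots,r_k$ and $E$ from Lemma~\ref{lem:ramsey}. Here $W$ refers to the tableau tree $T$. Call the path from $r_{j-1}$ to $r_j$ the $j$-th \emph{block}.

\emph{Finding a pump that is not tight.} If no pump is tight, put $r=r_0$ and $s=r_k$. Otherwise the problem is $\Sat$, and we choose a sequence of at most $n$ hops from the root to $s=r_k$. It has at most $n+1<k$ nodes. So it avoids one of the $k$ disjoint sets $(\sub{r_{j-1}})\setminus(\sub{r_j})$. For this $j$, put $r=r_{j-1}$ and $r'=r_j$.

Consider the finitely many nodes on the path from $r$ to $s$ and in the chosen sequence of hops. Finitely many walks witness all the sets $W(x,y)$ between them. So there is a finite subtree $T'$, with the same root, in which these sets are unchanged. Then $(T',r,s)$ is a pump, and in the second case it is bridged. In both cases the hypothesis says that it is not tight.

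\emph{Repeating the stretching edge.} Let $(b,P,D,Q)$ be the profile, relative to $(r,s)$, of an edge that stretches. Then one of the sets $DQEPD$ and $\bar P\bar E\bar Q$ meets $F_b$. By Lemma~\ref{lem:ramsey}(3), every block contains an edge with this profile relative to its own endpoints. Choose one in each even-numbered block.

This gives $k/2=nt$ edges, where $t=2|M|n+2$. At least $t$ of them are assigned to the same formula $\dia bB$. List $t$ such edges from the top down as $x_i\tr bx'_i$, for $1\le i\le t$. Any two are separated by a whole block, so for $i<j$,
\[
W(x_i,x'_j)=DQEPD\qquad\text{and}\qquad W(x_j,x'_i)=\bar P\bar E\bar Q .
\]
Each $\Lambda(x'_i)$ contains $B$, and $x'_{j-1}$ is an ancestor of $x_j$. It therefore suffices to find $j\ge2$ with $\Lambda(x_j)\fit b\Lambda(x'_{j-1})$.

If $\bar P\bar E\bar Q$ meets $F_b$, then $j=2$ will do, by~\eqref{eq:fit}. Otherwise $DQEPD$ meets $F_b$, and~\eqref{eq:fit} gives
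\begin{equation}\label{eq:half}
\Lambda(x_i)\fit b\Lambda(x'_j)\qquad\text{for all }i\le j .
\end{equation}
Suppose that $\Lambda(x_j)\fit b\Lambda(x'_{j-1})$ fails for some $j\geq2$. Then there is a labelled formula $m:B'$ of one of two kinds.
\begin{enumerate}
\item $m:B'\in\Lambda(x_j)$, but $mh(b):B'\notin\Lambda(x'_{j-1})$. By~\eqref{eq:half}, $m:B'\notin\Lambda(x_i)$ for all $i<j$. So $j$ is the least index with $m:B'\in\Lambda(x_j)$.
\item $m:B'\in\Lambda(x'_{j-1})$, but $mh(\bar b):B'\notin\Lambda(x_j)$. By~\eqref{eq:half}, $m:B'\notin\Lambda(x'_i)$ for all $i\ge j$. So $j-1$ is the greatest index with $m:B'\in\Lambda(x'_{j-1})$.
\end{enumerate}
Each labelled formula thus accounts for at most two values of $j$. There are at most $|M|n$ labelled formulae and $t-1>2|M|n$ values of $j$. So the relation holds for some $j$.
\end{proof}

\head{Theorem}{thm:pspace}The EXPTIME and PSPACE upper bounds.
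\begin{proof}
For EXPTIME we use elimination, as in~\cite{Pratt}. There are exponentially many states. Repeatedly delete a state $\Lambda$ that contains some $\dia bB$ for which no remaining $\Lambda'$ has $B\in\Lambda'$ and $\Lambda\fit b\Lambda'$. If a state containing $A$ survives, Lemma~\ref{lem:truth} applied to the surviving states gives a model. Conversely, the states of a fully realised tableau are never deleted.

Now consider $\mathit{Search}$. From an accepting run, form a graph with one node for each call. For each diamond $\dia bB$, add a $b$-edge to the ancestor call used in step 2(a) or to the call made in step 2(b), and add the converse edge. Since $\Lambda\fit b\Lambda'$ is equivalent to $\Lambda'\fit{\bar b}\Lambda$, Lemma~\ref{lem:truth} applies. So the input is satisfiable.

Conversely, suppose that there is a tableau whose nodes of depth at most $K$ are realised. By Lemma~\ref{lem:tableau}, this holds if the input is satisfiable. Let the procedure guess the states $\Lambda(x)$ of this tableau, following the assigned edges. Step 2(b) is reached only for edges that are not redundant. By Lemma~\ref{lem:redundant}, the index $i$ never exceeds $K$, so the run accepts.

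The procedure stores $O(K)$ states, each of size $O(n)$, and one loop counter for each. Non-deterministic polynomial space equals PSPACE.
\end{proof}

\head{Corollary}{cor:nested}Nested sequents of polynomial height suffice.
\begin{proof}
Let $F$ be valid and let $A$ be its negation. A nested sequent is a tree of multisets of formulae. Read backward, the rules of $\mathrm{DKm}(S)$ retain the principal formula and do the following: add both disjuncts; branch on the two conjuncts; create an $a$-child containing $B$ for a formula $[a]B$; or pass from $\dia aB$ at $x$ to $B$ at $y$ when $x\tr ay$ in the closure. A sequent with $p$ and $\neg p$ at one node is an axiom.

Starting from $F$, apply the box rule once to each box formula at each node of depth at most $K$. Apply the other rules whenever they add a new formula to every premise. This search terminates, and its sequents have height at most $K+1$.

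Suppose that some branch ends in a sequent that is not an axiom. Negating its formulae gives a tableau for $A$ whose nodes of depth at most $K$ are realised. Condition~4 holds by the induction used for Lemma~\ref{lem:tableau}. By the proof of Theorem~\ref{thm:pspace}, $\mathit{Search}$ has an accepting run. So $A$ is satisfiable, a contradiction.
\end{proof}

\head{Theorem}{thm:np}If every pump has an edge that stretches backward, small models exist.
\begin{proof}
Take an $S$-model $\mathfrak M$ of the input, and write $\lambda(x)=W_{\mathfrak M}(x,x)$. We select nodes of $\mathfrak M$ and arrange them in a tree $G$, beginning with a node that satisfies $A$. Selected nodes are processed in order of selection.

To process $x$, consider in turn each subformula $\dia bB$ and each $\mu\subseteq M$. Call $y$ a \emph{$(\dia bB,\mu)$-witness for $x$} if $x\tr by$ in $\mathfrak M$, $B$ holds at $y$, and $\lambda(y)=\mu$. If such a witness exists but none has been selected yet, select one and make it a $b$-child of $x$.

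We claim that $G$ never has a path with more than $2^H$ edges. Suppose that it does at some finite stage. Write $W=W_G$ for that stage, and note that $W\subseteq W_{\mathfrak M}$. Take $r_0,r_1,r_2$ and $E$ from Lemma~\ref{lem:ramsey}. The pump $(G,r_0,r_1)$ has an edge $x\tr bx'$ that stretches backward. Put $P=W(r_0,x)$ and $Q=W(x',r_1)$. Then
\[
E=Ph(b)Q,\qquad\text{and there is some }m\in\bar P\bar E\bar Q\cap F_b .
\]

We have $\bar E=\bar Qh(\bar b)\bar P$ and $\bar m\in QEP\cap F_{\bar b}$. Replacing the displayed $h(\bar b)$ by $\bar m$ turns any element of $\bar E$ into an element of $\bar QQEP\bar P$. This set is contained in $E$, because $\bar QQ$ and $P\bar P$ are contained in $W(r_0,r_0)=W(r_1,r_1)$. So by~\eqref{eq:subst}, for all $Y,Z\subseteq M$, if $Y\bar EZ$ meets $F_b$ then $YEZ$ meets $F_b$. Since $\bar E=\bar E\bar E$, we conclude that
\begin{equation}\label{eq:two}
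\bar PE\bar Q\quad\text{and}\quad\bar P\bar EE\bar Q\quad\text{both meet }F_b .
\end{equation}

By Lemma~\ref{lem:ramsey}(3), there is an edge $z\tr bz'$ between $r_1$ and $r_2$ with $W(r_1,z)=P$ and $W(z',r_2)=Q$. Say that $z'$ was selected as a $(\dia bB,\mu)$-witness for $z$. Then $Q\bar Q\subseteq\lambda(z')=\mu$. Walking from $x$ through $r_0$ and $r_2$ to $z'$ gives $\bar PE\bar Q\subseteq W(x,z')$. By~\eqref{eq:two} and Lemma~\ref{lem:cl}, $x\tr bz'$ in $\mathfrak M$. Thus $x$ has a $(\dia bB,\mu)$-witness.

As $x$ is a proper ancestor of $z$, some such witness $y$ for $x$ had been selected before $z$ was processed. Walking from $z$ through $r_1$, $r_0$ and $x$ to $y$ gives
\[
W_{\mathfrak M}(z,y)\ \supseteq\ \bar P\,\bar E\,P\,h(b)\,\mu\ \supseteq\ \bar P\bar E\,Ph(b)Q\,\bar Q\ =\ \bar P\bar EE\bar Q .
\]
By~\eqref{eq:two}, $z\tr by$ in $\mathfrak M$. So $y$ was already a selected $(\dia bB,\mu)$-witness for $z$, and $z'$ would not have been selected. This proves the claim.

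The tree $G$ has height at most $2^H$ and branching at most $n2^{|M|}$, so its size is polynomial in $n$. Restrict $\mathfrak M$ to the selected nodes, keeping all edges between them. The result is an $S$-frame. By induction on formulae in negation normal form, every subformula true at a selected node remains true there. Such a model can be guessed and checked in polynomial time.
\end{proof}

\head{Theorem}{thm:main}The trichotomy.
\begin{proof}
Both problems are NP-hard, since they contain propositional satisfiability, and $\Sat$ reduces to $\GSat$ by taking $C=\top$. The remaining bounds are Theorems~\ref{thm:lower}, \ref{thm:pspace} and~\ref{thm:np}.

For decidability, compute $M$, $h$ and the sets $F_a$ from the automata. The relation $m\in W_T(x,y)$ is reachability in the product of $T$ with $M$. It is therefore definable in monadic second-order logic on $T$, using one set variable for each element of $M$. Being a pump and stretching are Boolean combinations of such statements. Being bridged also involves reachability by hops within a definable set, which is again definable. Each case distinction thus asks whether a computable monadic second-order sentence holds in some finite labelled tree. This is decidable~\cite{TW}, using the usual binary encoding of unranked trees.
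\end{proof}

\head{Corollary}{cor:words}The criterion without converse.
\begin{proof}
A word with letters both inside and outside $\Sigma_0$ is a factor of no word in any $L_a$. All such words have the same value $0$, which is a zero of $M$ and lies in no $F_a$. Let $y$ be equal to or below $x$ in a tree with at least one edge, and let $u$ label the path between them. Every other walk from $x$ to $y$ goes both up and down, so $W(x,y)=\{h(u),0\}$.

Hence $(T,r,s)$ is a pump iff the label $w=b_1\cdots b_\ell$ of its spine has idempotent value. Pumps exist, since every word has a power with idempotent value. No edge stretches backward, because the words in $L_b$ for $b\in\Sigma_0$ contain no converse letter. So the NP case does not arise.

Put $\rho=b_{j+1}\cdots b_\ell b_1\cdots b_j$. The $j$-th edge stretches forward iff $b_j\rho^2\in L_{b_j}$. All the words $b_j\rho^n$ with $n\ge2$ have the same value. Moreover, $b_j\rho\in L_{b_j}$ implies $b_j\rho^2\in L_{b_j}$, by substitution for the first letter. So the pump is tight iff $w$ is tight. Powers of tight words are tight, and the claim for $\GSat$ follows.

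Suppose that the pump is bridged. Hops never go upward or sideways, so some hop leads from a proper ancestor of $r$ to a spine node at or below $r'$. Its path has label $uv\in L_a$, where $v$ is a prefix of $w$ that begins with the label $w'$ of the path from $r$ to $r'$. From $W(r,r')=E$ we get $h(w')=h(w)$. Hence $uw^nv\in L_a$ for all $n$, and $w$ is bridged.

Conversely, let $w$ be tight and bridged by $a,u,v$. Choose $t\geq1$ with $h(w^t)$ idempotent, and $n>t$ with $uw^nv\in L_a$. Take the path labelled $uw^{n+t}$. Let $r$, $r'$ and $s$ be the nodes reached by $uw^{n-t}$, $uw^n$ and $uw^{n+t}$. This is a tight pump. It is bridged by the hop along $uw^nv$, followed by single edges down to $s$.
\end{proof}

\end{document}
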